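\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hD}{\widehat\Delta}
\newcommand{\dBM}{d_{\mathrm{BM}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}

\title[Stability of unit spheres]{H\"older Stability of Unit Spheres in\\
Real Normed Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if a map between the unit spheres of two real normed spaces changes distances by at most $\eps$ and has $\eps$-dense range, then its radial extension is additive up to a relative error $C\eps^{1/7}$. The constant is absolute and the spaces are arbitrary. The case $\eps=0$ contains the rigidity theorem of Nakamura and Tanaka and the recent solution of Tingley's problem. In dimension $n$ the map lies within $C\sqrt n\log(2n)\,\eps^{1/7}$ of a linear operator, and polynomial dependence on $n$ is unavoidable. The proof compares a two-variable defect with a quadric barrier and transports second differences of the norms along alternating chords. It needs neither ultrapowers nor a fixed-point theorem.
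\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:introduction}

A real normed space can be reconstructed from the distances between its unit vectors. Nakamura and Tanaka proved that finite-dimensional spaces with isometric unit spheres are linearly isometric \cite{NakamuraTanaka}. A preprint of OpenAI \cite{OpenAI} answers Tingley's question \cite{Tingley} in full: every surjective isometry between the unit spheres of real Banach spaces extends linearly. Both results assume exact distances. Here we estimate how much linear structure remains when the distances are known only up to an error.

Let $X$ and $Y$ be nonzero real normed spaces, with closed unit balls $B_X,B_Y$ and unit spheres $S_X,S_Y$. For $\eps\geq0$, call $\Delta:S_X\to S_Y$ an \emph{$\eps$-isometry of spheres} if
\[
  \bigl|\norm{\Delta(x)-\Delta(y)}-\norm{x-y}\bigr|\leq\eps
  \qquad(x,y\in S_X)
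\]
and for each $x'\in S_Y$ there is $x\in S_X$ with $\norm{x'-\Delta(x)}\leq\eps$. Such a map may be neither continuous nor injective. Its \emph{radial extension} $\hD:X\to Y$ is given by $\hD(\sigma x)=\sigma\Delta(x)$ for $\sigma\geq0$ and $x\in S_X$.

\begin{theorem}[Stability of unit spheres]\label{thm:main}
There is an absolute constant $C$ such that, for all nonzero real normed spaces $X,Y$, all $\eps\geq0$, and every $\eps$-isometry of spheres $\Delta:S_X\to S_Y$,
\begin{equation}\label{eq:main}
  \bigl\|\hD(u+v)-\hD(u)-\hD(v)\bigr\|
  \leq C\eps^{1/7}\bigl(\norm u+\norm v\bigr)
  \qquad(u,v\in X).
\end{equation}
\end{theorem}

The map $\hD$ is positively homogeneous and preserves norms. For $\eps=0$ it is therefore a surjective linear isometry extending $\Delta$. Thus Theorem~\ref{thm:main} contains the two results quoted above, and its proof assumes neither of them. The same proof gives every exponent below $1/6$. We do not claim that this range is optimal.

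In infinite dimensions, approximate additivity cannot be replaced by closeness to an isomorphism. Indeed, the distortion of the Mazur map $S_{\ell_p}\to S_{\ell_1}$ tends to zero as $p\downarrow1$ \cite[Section~3]{KaltonOstrovskii}. In finite dimensions we do obtain a linear operator. Write $\dBM(X,Y)=\inf\norm T\norm{T^{-1}}$ for the Banach--Mazur distance.

\begin{theorem}[Dependence on the dimension]\label{thm:finite}
There are absolute constants $C,c>0$ with the following properties.
\begin{enumerate}
\item[(i)] Let $\dim X=n$, let $\Delta:S_X\to S_Y$ be an $\eps$-isometry of spheres, and put $\eta=C\sqrt n\log(2n)\,\eps^{1/7}$. There is a linear map $T:X\to Y$ with $\norm{Tx-\Delta(x)}\leq\eta$ on $S_X$. If $\eta<1$, then $T$ is bijective and
\[
  \dBM(X,Y)\leq\frac{1+\eta}{1-\eta}.
\]
\item[(ii)] For every $n\geq1$ and $0<\eps\leq1$, there are $n$-dimensional spaces $X,Y$ that admit a bijective $\eps$-isometry of spheres and satisfy $\dBM(X,Y)\geq c\sqrt n\,\eps$.
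\end{enumerate}
\end{theorem}

Nakamura and Tanaka ask for an explicit modulus connecting the distortion of a sphere map with the Banach--Mazur distance, and for its behavior as the dimension grows \cite[Section~8]{NakamuraTanaka}. Theorem~\ref{thm:finite} supplies such a modulus and shows that the dependence is polynomial. The threshold for $\eps$ below which $\dBM(X,Y)\leq2$ is guaranteed lies between constant multiples of $(\sqrt n\log 2n)^{-7}$ and $n^{-1/2}$. Its exact order is not determined here.

\subsection*{Relation to earlier work}

Before 2026, linear extension was known for particular classes, among them finite-dimensional polyhedral spaces \cite{KadetsMartin} and two-dimensional spaces \cite{Banakh}. The argument of \cite{NakamuraTanaka} integrates maximal minors over the unit ball and is tied to finite dimensions.\footnote{We refer to the version of \cite{NakamuraTanaka} named in the bibliography. The same arXiv entry also carries the title \emph{Affine Rigidity of Convex Boundaries in Finite-Dimensional Normed Spaces}. We have not seen that version, and we do not treat general convex boundaries.}

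The closest work is \cite{OpenAI}. There the largest error in a distance between two radii is attained in an ultrapower. Extremality passes to the opposite end of a chord, and Darbo's fixed-point theorem produces aligned chords in the two spaces. The radial defect and the passage to opposite endpoints are due to that paper; our Lemma~\ref{lem:propagation} is an approximate form of the first step in its Section~4. The extension theorem and an ultraproduct argument would give \eqref{eq:main} with some unspecified modulus tending to zero, but no rate. What is new here is the power rate, together with the barrier and the second-difference iteration that replace alignment.

Stability for maps defined on whole spaces goes back to Hyers and Ulam \cite{HyersUlam}, and Gevirtz settled the surjective case for Banach spaces \cite{Gevirtz}. For unit balls, Kalton and Ostrovskii obtained approximate additivity with a non-explicit modulus \cite[Lemma~3.4]{KaltonOstrovskii}. The estimates for spheres that we know concern special spaces. For example, Vestfrid approximates $\eps$-isometries of the spheres of $\ell_2^n$ and $\ell_\infty^n$ by linear isometries \cite{Vestfrid}.

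Several standard devices are used below. Doubling a variable and touching by a smooth function are familiar from viscosity solutions \cite{CIL}. Lemma~\ref{lem:centers} quantifies the reflection proof of the Mazur--Ulam theorem \cite{Vogt,Vaisala,Nica}. The logarithm in Theorem~\ref{thm:finite}(i) is the usual loss for quasi-linear maps; compare \cite{Kalton}. The renorming used for part~(ii) is a version of a construction of Douady; see \cite{Ostrovskii}.

\subsection*{Proof architecture}

We compare the distances from matched unit vectors to two points on matched radii, one at depth $s$ in $B_X$ and the other at depth $t$ in $B_Y$. The supremum of the discrepancies is a function $\rho(s,t)$ on the unit square. We lower a family of saddle-shaped barriers, indexed by $\lambda$, until one touches $\rho$. The aim is to bound this value of $\lambda$ by a power of $\eps$.

Starting from a nearly extremal unit vector at the contact point, we draw chords alternately in the two spaces. The barrier bounds a second difference of the norm at the direction of each chord by the corresponding second difference for the preceding chord. Because $s$ and $t$ vary independently, we can choose the ratio of the two increments. For a suitable ratio the barrier contributes a negative term.

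These negative terms accumulate unless the chords are persistently almost as short as the triangle inequality permits. Such chords force a sharp corner in the norm, and a second monotonicity argument shows that the corner cannot persist. If $\lambda$ were too large, a second difference of a norm would therefore become negative. This gives the radial estimate, and reflections turn it into \eqref{eq:main}.

\subsection*{Organization}

Section~\ref{sec:preliminaries} defines the defect and Section~\ref{sec:barrier} studies the barrier. The chords are constructed in Section~\ref{sec:chords}, and short chords are controlled in Section~\ref{sec:short}. Section~\ref{sec:radial} proves the radial estimate. Theorems~\ref{thm:main} and~\ref{thm:finite} are proved in Sections~\ref{sec:additivity} and~\ref{sec:finite}, and Section~\ref{sec:questions} lists what remains open.

\section{Preliminary reductions and the radial defect}\label{sec:preliminaries}

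We write $U\lesssim V$ if $U\leq CV$ for an absolute constant $C$, and $U\asymp V$ if also $V\lesssim U$. A \emph{correspondence} between two metric spaces is a subset of their product that projects onto both factors. The two entries of one of its pairs are called \emph{partners}. Its \emph{distortion} is the supremum of the absolute difference between the distance of two points and the distance of their partners.

If $\Delta$ is an $\eps$-isometry of spheres, then
\begin{equation}\label{eq:correspondence}
  \{(x,x')\in S_X\times S_Y:\norm{x'-\Delta(x)}\leq\eps\}
\end{equation}
is a correspondence of distortion at most $3\eps$ containing the graph of $\Delta$. This formulation is symmetric in $X$ and $Y$. Through Section~\ref{sec:radial} we fix $0<\eps\leq1$ and an arbitrary correspondence $\cR\subset S_X\times S_Y$ of distortion at most $\eps$.

For $s,t\in\R$, define the \emph{radial defect}
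\[
  \rho(s,t)=\sup_{(x,x'),(y,y')\in\cR}
  \bigl|\norm{x'-(1-t)y'}-\norm{x-(1-s)y}\bigr|.
\]

\begin{lemma}[Elementary bounds]\label{lem:elementary}
The function $\rho$ is $1$-Lipschitz in each variable. It satisfies $\rho\leq2$ on $[0,1]^2$, and $\rho(s,t)\leq\abs{s-t}+\eps$ on the boundary of this square. Moreover,
\begin{equation}\label{eq:inversion}
  \rho(-u,-u)=(1+u)\,\rho\Bigl(\frac{u}{1+u},\frac{u}{1+u}\Bigr)
  \qquad(u\geq0).
\end{equation}
\end{lemma}

\begin{proof}
The Lipschitz property follows from the triangle inequality. Together with $\rho(0,0)\leq\eps$ and $\rho(1,1)=0$, it gives both bounds. For \eqref{eq:inversion}, write $\norm{x-(1+u)y}=(1+u)\norm{y-(1+u)^{-1}x}$, do the same in $Y$, and exchange the two pairs.
\end{proof}

\section{A quadric barrier}\label{sec:barrier}

\subsection{The contact point}

For $\lambda\geq0$ and $(s,t)\in[0,1]^2$, let
\[
  \Psi_\lambda(s,t)=\bigl((s-t)^2+2\lambda(s+t-2st)+\lambda^2\bigr)^{1/2}.
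\]
With $A=s(1-t)$ and $B=t(1-s)$, we have $A-B=s-t$ and $A+B=s+t-2st$. Hence
\begin{equation}\label{eq:barrier-basic}
  \Psi_\lambda(s,t)^2=(A+B+\lambda)^2-4AB,
  \qquad
  \Psi_\lambda(s,t)\geq\abs{s-t}+\lambda.
\end{equation}

Put $\beta=10^{-4}$. From now on, $\lambda$ is the least nonnegative number for which
\begin{equation}\label{eq:barrier}
  \rho\leq(1+\beta)\Psi_\lambda\quad\text{on }[0,1]^2.
\end{equation}
It exists and is at most $2$. We want an upper bound for $\lambda$, so in Sections~\ref{sec:barrier}--\ref{sec:short} we assume that $\lambda>\eps$.

By minimality and compactness, equality holds in \eqref{eq:barrier} at some point $(s,t)$, which we fix. Lemma~\ref{lem:elementary} and \eqref{eq:barrier-basic} show that $0<s,t<1$. Set
\[
  \psi=\Psi_\lambda(s,t),\qquad M=\rho(s,t)=(1+\beta)\psi.
\]
The barrier is symmetric in its variables. After exchanging $X$ with $Y$ and $s$ with $t$ if necessary, we can therefore choose $(x,x'),(y,y')\in\cR$ with
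\begin{equation}\label{eq:start}
  \norm{x'-(1-t)y'}-\norm{x-(1-s)y}\geq M-\eps.
\end{equation}

The letters $A,B$ now refer to the contact point. Put
\[
  d=s(1-s),\qquad d'=t(1-t),\qquad \nu=\sqrt{d'/d},
\]
so that $AB=dd'$. By \eqref{eq:barrier-basic}, there is $\vartheta>0$ such that
\[
  \psi=2\sqrt{AB}\sinh\vartheta,
  \qquad
  A+B+\lambda=2\sqrt{AB}\cosh\vartheta.
\]
Let $p_*=\sqrt{AB}\,e^{-\vartheta}$. Then $p_*$ and $p_*+\psi=\sqrt{AB}\,e^{\vartheta}$ are the roots of
\begin{equation}\label{eq:roots}
  (p-A)(p-B)=\lambda p.
\end{equation}
Both $A$ and $B$ lie strictly between the roots. We record that
\begin{equation}\label{eq:kappa}
  p_*<\min\{A,B\}\leq\min\{s,t\},
  \qquad
  \kappa:=1-e^{-2\vartheta}=\frac{\psi}{p_*+\psi}\leq\min\{1,2\vartheta\}.
\end{equation}

The partial derivatives of $\Psi_\lambda$ at $(s,t)$ are
\[
  a=\frac{s-t+\lambda(1-2t)}{\psi},
  \qquad
  b=\frac{t-s+\lambda(1-2s)}{\psi}.
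\]
Multiplying out gives
\begin{equation}\label{eq:derivatives}
\begin{gathered}
  1-a^2=\frac{4\lambda(1+\lambda)d'}{\psi^2},
  \qquad
  1-b^2=\frac{4\lambda(1+\lambda)d}{\psi^2},\\
  1+2\lambda+ab=\frac{2\lambda(1+\lambda)(A+B+\lambda)}{\psi^2}.
\end{gathered}
\end{equation}
The factor $1+\beta$ in \eqref{eq:barrier} was inserted to obtain the following comparisons.

\begin{lemma}[Scales at the contact point]\label{lem:scales}
We have $1-a^2\geq\beta$, $1-b^2\geq\beta$, and
\[
  d'\asymp d,\qquad \lambda\lesssim d,\qquad
  \kappa\asymp\vartheta\asymp\sqrt{\lambda/d}\lesssim1,\qquad
  M\asymp d\vartheta.
\]
\end{lemma}

\begin{proof}
For small $h$ we have $(1+\beta)\Psi_\lambda(s+h,t)\geq\rho(s+h,t)\geq M-\abs h$. Thus $(1+\beta)\abs a\leq1$, which implies $1-a^2\geq\beta$. The same holds for $b$. Since $\lambda\leq2$, \eqref{eq:derivatives} gives $\beta\psi^2\leq12\lambda\min\{d,d'\}$.

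The number $A+B$ is a convex combination of $s$ and $1-s$, so it is at least $d$. Likewise it is at least $d'$. Therefore
\[
  2\lambda\max\{d,d'\}+\lambda^2\leq\psi^2\leq12\beta^{-1}\lambda\min\{d,d'\}.
\]
It follows that $d'\asymp d$, $\lambda\lesssim d$, and $\psi^2\asymp\lambda d$. Then $\sinh\vartheta\asymp\sqrt{\lambda/d}\lesssim1$, and the remaining assertions follow.
\end{proof}

\subsection{Second differences of the defect}

\begin{lemma}[Saddle estimate]\label{lem:saddle}
There is an absolute constant $c_1>0$ with the following property. If $0<\xi,\xi'\leq c_1d$ and $\alpha=\abs{\log(\xi'/\xi)}\leq3\vartheta$, then
\[
  \frac12\sum_\pm\rho(s\pm\xi,t\pm\nu\xi')
  \leq M+g\,\frac{\xi\xi'}{M}(\cosh\alpha-\cosh\vartheta)
\]
for some $g\in[\beta,2]$.
\end{lemma}

\begin{proof}
For small $c_1$ both points lie in $[0,1]^2$, by Lemma~\ref{lem:scales}. The quadratic part of the polynomial $\Psi_\lambda^2$ is $(h,h')\mapsto h^2+h'^2-2(1+2\lambda)hh'$. Hence \eqref{eq:derivatives} yields the exact formula
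\[
  \Psi_\lambda(s\pm\xi,t\pm\nu\xi')^2=(\psi\pm L)^2+W,
\]
where $L=a\xi+b\nu\xi'$ and
\[
  W=(1-a^2)(\xi^2+\xi'^2-2\xi\xi'\cosh\vartheta)
   =2(1-a^2)\xi\xi'(\cosh\alpha-\cosh\vartheta).
\]
Write $L=(a+b)\xi+b(\nu-1)\xi+b\nu(\xi'-\xi)$. By Lemma~\ref{lem:scales},
\[
  \abs{a+b}\leq\frac{2\lambda}{\psi}\lesssim\vartheta,\qquad
  \abs{\nu-1}\leq\frac{\abs{d'-d}}{d}\leq\frac{\psi}{d}\lesssim\vartheta,\qquad
  \abs{\xi'-\xi}\lesssim\vartheta\xi.
\]
Thus $\abs L\lesssim c_1\psi$, and we choose $c_1$ so that $\abs L\leq\psi/2$. Concavity of the square root gives $\sqrt{z^2+W}\leq z+W/(2z)$ for $z=\psi\pm L$, whatever the sign of $W$. The mean of the two values of $\Psi_\lambda$ is therefore at most $\psi+W\psi/(2(\psi^2-L^2))$. By \eqref{eq:barrier}, the assertion holds with
\[
  g=(1+\beta)^2(1-a^2)\frac{\psi^2}{\psi^2-L^2}\in[\beta,2].\qedhere
\]
\end{proof}

\section{Alternating chords}\label{sec:chords}

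\subsection{Construction and propagation}

Keep the pairs from \eqref{eq:start}. For $k\geq0$, set
\[
  (E_k,y_k,s_k,\nu_k)=
  \begin{cases}
    (X,y,s,1),&k\text{ even},\\
    (Y,y',t,\nu),&k\text{ odd},
  \end{cases}
  \qquad o_k=(1-s_k)y_k.
\]
Each $o_k$ is an interior point of the unit ball of $E_k$. We define partners $z_k\in S_{E_k}$ and $z_k^*\in S_{E_{k+1}}$, beginning with $z_0=x$ and $z_0^*=x'$. Given $z_k^*$, let $z_{k+1}$ be the other endpoint of the chord of $S_{E_{k+1}}$ that starts at $z_k^*$ and passes through $o_{k+1}$. Let $z_{k+1}^*$ be any partner of $z_{k+1}$.

There are then unit vectors $v_k\in E_k$ and positive numbers $p_k,q_k$ with
\begin{equation}\label{eq:chain}
  z_k=o_k+p_kv_k,\qquad z_k^*=o_{k+1}-q_kv_{k+1},\qquad s_k\leq p_k\leq2.
\end{equation}

\begin{lemma}[Propagation of near-extremality]\label{lem:propagation}
For every $k\geq0$,
\[
  M-(k+1)\eps\leq q_k-p_k\leq M.
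\]
\end{lemma}

\begin{proof}
The upper bound follows from $M=\rho(s,t)$, and the lower bound for $k=0$ is \eqref{eq:start}. Since $o_{k+1}$ lies between $z_k^*$ and $z_{k+1}$, and $o_{k+2}=o_k$,
\[
  q_k+p_{k+1}=\norm{z_k^*-z_{k+1}}
  \leq\norm{z_k-z_{k+1}^*}+\eps\leq p_k+q_{k+1}+\eps.
\]
So $q_k-p_k$ decreases by at most $\eps$ at each step.
\end{proof}

Call $k$ \emph{admissible} if $(k+1)\eps\leq\lambda$. For such $k$, \eqref{eq:barrier-basic} gives
\begin{equation}\label{eq:gap}
  q_k-p_k\geq M-\lambda\geq\abs{s-t}.
\end{equation}
Put $\chi_k=\log(q_k/p_k)$, so that $\chi_k\leq\log(1+M/p_k)$. Bounding the logarithm by its tangent at $e^{2\vartheta}=1+\psi/p_*$, we get $\chi_k\leq2\vartheta+\kappa\bigl((1+\beta)p_*/p_k-1\bigr)$. Since $p_*<p_k$, every admissible $k$ satisfies
\begin{equation}\label{eq:chi}
  0\leq\chi_k\leq2\vartheta+\beta\kappa-\kappa\Bigl(1-\frac{p_*}{p_k}\Bigr)\leq3\vartheta.
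\end{equation}

\subsection{Transfer of second differences}

Let $\rho_k=\rho$ for even $k$, and let $\rho_k$ be $\rho$ with its variables exchanged for odd $k$. Apply the definition of $\rho$ to the partners $z_k,z_k^*$ and $y_k,y_{k+1}$, and add over the two signs. By \eqref{eq:chain}, for all $h,h^*\in\R$,
\begin{equation}\label{eq:basic}
  \sum_\pm\norm{q_kv_{k+1}\pm h^*y_{k+1}}
  \leq\sum_\pm\norm{p_kv_k\pm hy_k}
     +\sum_\pm\rho_k(s_k\pm h,s_{k+1}\pm h^*).
\end{equation}
For $r>0$, define
\[
  K_k(r)=\frac{\norm{v_k+r\nu_ky_k}+\norm{v_k-r\nu_ky_k}-2}{2r^2}.
\]
The numerator is an even convex function of $r$ that vanishes at zero. Hence $K_k\geq0$, and $rK_k(r)$ is nondecreasing. The triangle inequality also gives $K_0(r)\leq1/r$.

\begin{proposition}[Transfer inequality]\label{prop:transfer}
There is an absolute constant $c_2\in(0,1)$ such that, for admissible $k$, $0\leq\alpha\leq3\vartheta$, and $0<r\leq c_2d$,
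\begin{equation}\label{eq:transfer}
  e^{2\alpha-\chi_k}K_{k+1}(e^{\alpha-\chi_k}r)
  \leq K_k(r)+\frac{(k+1)\eps}{p_kr^2}
   +g\,e^{\alpha}\frac{p_k}{M}(\cosh\alpha-\cosh\vartheta)
\end{equation}
for some $g\in[\beta,2]$.
\end{proposition}

\begin{proof}
Put $r^*=e^{\alpha-\chi_k}r$, so that $q_kr^*=e^\alpha p_kr$. Use \eqref{eq:basic} with $h=\nu_kp_kr$ and $h^*=\nu_{k+1}q_kr^*$. Since $p_k\leq2$ and $\vartheta\lesssim1$, for small $c_2$ we may apply Lemma~\ref{lem:saddle} with $\{\xi,\xi'\}=\{p_kr,e^\alpha p_kr\}$. This gives
\[
  q_k+q_k(r^*)^2K_{k+1}(r^*)
  \leq p_k+p_kr^2K_k(r)+M
   +g\frac{e^\alpha p_k^2r^2}{M}(\cosh\alpha-\cosh\vartheta).
\]
Now $p_k+M-q_k\leq(k+1)\eps$ and $q_k(r^*)^2=e^{2\alpha-\chi_k}p_kr^2$. Divide by $p_kr^2$.
\end{proof}

\section{Short chords cannot persist}\label{sec:short}

The last term of \eqref{eq:transfer} is negative when $\alpha<\vartheta$. To iterate with such an $\alpha$, we need $\chi_k\leq2\alpha$ on average. The pointwise bound \eqref{eq:chi} narrowly misses this when $p_k$ is close to $p_*$. The following proposition supplies the margin.

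\begin{proposition}[Average expansion]\label{prop:average}
If $I$ consists of $N$ consecutive admissible indices, then
\[
  \sum_{k\in I}\chi_k\leq2(\vartheta-\beta\kappa)N+1.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:chi}, it is enough to prove
\begin{equation}\label{eq:slack}
  \sum_{k\in I}\Bigl(1-\frac{p_*}{p_k}\Bigr)\geq3\beta N-\frac1\kappa.
\end{equation}
All summands are positive. Let $D=\max\{s,t\}$, and note that $p_k\geq D$ for every second index. If $p_*\leq0.99D$, the sum is at least $(N-1)/200$, and \eqref{eq:slack} follows. Assume from now on that $p_*>0.99D$.

\emph{Step 1: the defect on the diagonal.}
By \eqref{eq:kappa}, the numbers $p_*,A,B,s,t$ all belong to $(0.99D,D]$. Since $A=s(1-t)$ and $B=t(1-s)$, this forces $D<0.01$. From \eqref{eq:roots},
\[
  \lambda=\frac{(A-p_*)(B-p_*)}{p_*}\leq1.02\cdot10^{-4}D,
  \qquad
  \psi=A+B+\lambda-2p_*\leq0.0202D.
\]
Also $\psi^2\geq2\lambda(A+B)\geq3.96\lambda D$. Consequently,
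\begin{equation}\label{eq:corner}
  M\leq0.021D,\qquad 2\sqrt{\lambda D}\leq1.01\psi,\qquad\lambda\leq0.01\psi.
\end{equation}
For $0\leq u\leq1$ we have $\Psi_\lambda(u,u)\leq2\sqrt{\lambda u(1-u)}+\lambda$. Combining this with \eqref{eq:barrier}, and with \eqref{eq:inversion} for negative arguments, we obtain for $\abs u\leq1$
\begin{equation}\label{eq:diagonal}
  \rho(u,u)\leq(1+\beta)\bigl(2\sqrt{\lambda\abs u}+2\lambda\bigr)
  \leq M\bigl(1.01\sqrt{\abs u/D}+0.02\bigr).
\end{equation}

\emph{Step 2: a measure of the corner.}
Define
\[
  \Phi_k=\norm{v_k+y_k}+\norm{v_k-y_k}-2\in[0,2],
  \qquad
  R_k=\sum_\pm\rho(s_k\pm p_k,s_k\pm p_k).
\]
For $k\in I$, take $h=p_k$ and $h^*=q_k$ in \eqref{eq:basic}. By the Lipschitz property and \eqref{eq:gap}, the last sum there is at most
\[
  R_k+\sum_\pm\abs{s_{k+1}-s_k\pm(q_k-p_k)}=R_k+2(q_k-p_k).
\]
Hence $q_k\Phi_{k+1}\leq p_k\Phi_k+R_k$. Since $q_k-p_k\geq M-\lambda\geq0.99M$,
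\begin{equation}\label{eq:Phi}
  p_k(\Phi_{k+1}-\Phi_k)\leq R_k-0.99M\,\Phi_{k+1}.
\end{equation}

\emph{Step 3: the corner grows slowly.}
Put $\widetilde\Phi_k=\max\{\Phi_k,1.9\}$. We claim that
\begin{equation}\label{eq:up}
  \widetilde\Phi_{k+1}-\widetilde\Phi_k\leq3M/D\qquad(k\in I).
\end{equation}
If $p_k\leq1/2$, then \eqref{eq:diagonal} and concavity give $R_k\leq M(2.02\sqrt{p_k/D}+0.04)$. As $p_k\geq0.99D$, the claim follows from \eqref{eq:Phi}.

If $p_k>1/2$, then $q_k>1/2$. The convex $1$-Lipschitz function $h\mapsto\norm{y_{k+1}-hv_{k+1}}$ equals $1$ at zero, and at $q_k$ it equals $\norm{z_k^*+s_{k+1}y_{k+1}}\leq1.01$. It is therefore at most $1.01$ at $1/2$ and at most $1.51$ at $1$. So $\Phi_{k+1}\leq1.51$, and $\widetilde\Phi_{k+1}=1.9\leq\widetilde\Phi_k$.

\emph{Step 4: short chords reduce the corner.}
Call $k$ \emph{short} if $p_k\leq1.01D$. Suppose that $k,k+1\in I$ are both short. Then $q_k\leq1.031D$ by \eqref{eq:corner}. From \eqref{eq:chain},
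\[
  1=\norm{z_{k+1}}\leq p_{k+1}\norm{v_{k+1}+y_{k+1}}+1-s_{k+1}-p_{k+1},
\]
so $\norm{v_{k+1}+y_{k+1}}\geq1+s_{k+1}/p_{k+1}$. The same computation for $z_k^*$ gives $\norm{v_{k+1}-y_{k+1}}\geq1+s_{k+1}/q_k$. Thus $\Phi_{k+1}\geq1.98/1.031>1.92$. On the other hand, \eqref{eq:diagonal} gives
\[
  R_k\leq M\bigl(1.01(\sqrt{2.01}+\sqrt{0.02})+0.04\bigr)<1.62M.
\]
The right-hand side of \eqref{eq:Phi} is therefore at most $-0.28M$. In particular $\Phi_k>\Phi_{k+1}>1.9$, and
\begin{equation}\label{eq:down}
  \widetilde\Phi_{k+1}-\widetilde\Phi_k\leq-M/(4D).
\end{equation}

\emph{Step 5: counting.}
Let $m$ be the number of indices in $I$ that are not short. Estimate \eqref{eq:down} applies to all but at most $2m$ of the $N-1$ consecutive pairs in $I$, and \eqref{eq:up} applies to the others. Since $\widetilde\Phi_k\in[1.9,2]$, summation gives
\[
  -0.1\leq\frac{M}{4D}\bigl(26m-(N-1)\bigr).
\]
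As $D/M>47$, it follows that $m\geq(N-D/M)/26$. Each of these $m$ indices contributes at least $1/101$ to the sum in \eqref{eq:slack}. That sum is thus at least $(N-D/M)/2626$. Finally, $1/2626>3\beta$ and $1/\kappa\geq p_*/\psi\geq0.99D/M$. This proves \eqref{eq:slack}.
\end{proof}

\section{The radial estimate}\label{sec:radial}

We apply the transfer inequality in two stages. The first brings the second difference below an absolute constant. The second would make it negative if the errors were small enough.

\begin{theorem}[Radial estimate]\label{thm:radial}
For every correspondence $\cR\subset S_X\times S_Y$ of distortion at most $\eps\in(0,1]$,
\[
  \max_{0\leq u\leq1}\rho(u,u)\lesssim\bigl(\eps\log(2/\eps)\bigr)^{1/6}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:barrier}, $\rho(u,u)\leq(1+\beta)\sqrt{\lambda+\lambda^2}\leq2\sqrt\lambda$. It suffices to show
\begin{equation}\label{eq:lambda}
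  \lambda^3\lesssim\eps\log(2/\eps).
\end{equation}
This is clear if $\lambda\leq\eps$. Otherwise Sections~\ref{sec:barrier}--\ref{sec:short} apply.

\emph{Step 1: two choices of $\alpha$.}
For $\alpha=\max\{\chi_k,\vartheta\}$, the last term of \eqref{eq:transfer} is at most $C_1\vartheta$, with $C_1>0$ absolute. Indeed, it vanishes if $\chi_k\leq\vartheta$. Otherwise $\vartheta<\chi_k\leq M/p_k$, so $p_k/M\leq1/\vartheta$, while $e^{3\vartheta}(\cosh3\vartheta-1)\lesssim\vartheta^2$.

For $\alpha=\alpha_0:=\vartheta-\beta\kappa$, the same term is at most $-2c_3\vartheta$, with $c_3\in(0,1)$ absolute. Indeed, $\alpha_0\geq\vartheta/2$, and Lemma~\ref{lem:scales} gives
\[
  \cosh\vartheta-\cosh\alpha_0\geq\beta\kappa\sinh\alpha_0\gtrsim\vartheta^2,
  \qquad
  \frac{p_k}{M}\geq\frac{\min\{d,d'\}}{M}\gtrsim\frac1\vartheta.
\]

\emph{Step 2: the parameters.}
Let $N=\lceil3(C_1+2)/(c_3\vartheta)\rceil$. Since $\vartheta\lesssim1$, there is an absolute constant $C_2$ with $N\vartheta\leq C_2$. Put
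\[
  r=c_2e^{-3C_2}d,\qquad j=\lceil\vartheta^{-1}\log(1/r)\rceil.
\]
Suppose, for a contradiction, that
\begin{equation}\label{eq:small}
  (j+N)\eps\leq\min\bigl\{\lambda,\ c_3\vartheta\min\{s,t\}\,e^{-6C_2}r^2\bigr\}.
\end{equation}
Then every $k<j+N$ is admissible. For these $k$, and for every radius in $[e^{-3C_2}r,c_2d]$, the term containing $\eps$ in \eqref{eq:transfer} is at most $c_3\vartheta$.

\emph{Step 3: contraction at a fixed radius.}
For $k<j$, take $\alpha=\max\{\chi_k,\vartheta\}$. Then $e^{\alpha-\chi_k}r\geq r$, so monotonicity of $r\mapsto rK_{k+1}(r)$ shows that the left-hand side of \eqref{eq:transfer} is at least $e^\alpha K_{k+1}(r)$. Hence
\[
  K_{k+1}(r)\leq e^{-\vartheta}\bigl(K_k(r)+(C_1+1)\vartheta\bigr).
\]
Starting from $K_0(r)\leq1/r$, we obtain
\[
  K_j(r)\leq\frac{e^{-j\vartheta}}{r}+\frac{(C_1+1)\vartheta}{e^\vartheta-1}\leq C_1+2.
\]

\emph{Step 4: descent at a varying radius.}
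For $0\leq i\leq N$, set
\[
  r_i=r\exp\sum_{k=j}^{j+i-1}(\alpha_0-\chi_k),
  \qquad
  w_i=\exp\sum_{k=j}^{j+i-1}(2\alpha_0-\chi_k).
\]
Since $\abs{\alpha_0-\chi_k}\leq3\vartheta$, all $r_i$ lie in $[e^{-3C_2}r,c_2d]$. Proposition~\ref{prop:average} gives $w_i\geq e^{-1}$. Apply \eqref{eq:transfer} with $k=j+i$, $\alpha=\alpha_0$, and radius $r_i$, and multiply by $w_i$:
\[
  w_{i+1}K_{j+i+1}(r_{i+1})\leq w_iK_{j+i}(r_i)-c_3\vartheta/e
  \qquad(0\leq i<N).
\]
Summing, we find
\[
  w_NK_{j+N}(r_N)\leq C_1+2-c_3\vartheta N/e<0.
\]
This contradicts $K_{j+N}\geq0$, so \eqref{eq:small} is false.

\emph{Step 5: the bound for $\lambda$.}
We have $r\asymp d$ and $\min\{s,t\}\gtrsim d$. Since $d\leq1/4$ and $\vartheta\lesssim1$, also $j+N\lesssim\vartheta^{-1}\log(1/d)$. The failure of \eqref{eq:small} and Lemma~\ref{lem:scales} therefore give
\[
  \eps\log(1/d)\gtrsim\min\{\lambda\vartheta,\vartheta^2d^3\}
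  \gtrsim\min\{\lambda^{3/2},\lambda d^2\}\gtrsim\lambda^3.
\]
Finally, $d\gtrsim\lambda>\eps$ implies $\log(1/d)\lesssim\log(2/\eps)$, and \eqref{eq:lambda} follows.
\end{proof}

\section{Approximate additivity and proof of the main theorem}\label{sec:additivity}

A correspondence of small distortion between bounded symmetric sets nearly matches their centers. Each reflection in the proof doubles both the displacement of the center and the distortion.

\begin{lemma}[Stability of centers]\label{lem:centers}
Let $H,H'$ be subsets of real normed spaces, symmetric about $z\in H$ and $z'\in H'$, and contained in the closed balls of radius $3$ about these points. Let $\cC\subset H\times H'$ be a correspondence of distortion at most $\eta$. If $(z,w')\in\cC$, then
\[
  \norm{w'-z'}\leq3\cdot2^{-j}+j\eta/2\qquad(j=0,1,2,\ldots).
\]
\end{lemma}

\begin{proof}
We argue by induction on $j$, for all such data at once. The case $j=0$ is immediate. Let $\cC_1$ consist of the pairs $(x_1,x_2)\in H\times H$ for which there is $x'\in H'$ with $(x_1,x')\in\cC$ and $(x_2,2z'-x')\in\cC$. This is a correspondence of distortion at most $2\eta$. Choose $w$ with $(w,2z'-w')\in\cC$. Then $(z,w)\in\cC_1$, and the assertion for $j$, applied to $\cC_1$, gives
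\[
  2\norm{w'-z'}\leq\norm{w-z}+\eta\leq3\cdot2^{-j}+(j+1)\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The left-hand side of \eqref{eq:main} is at most $2(\norm u+\norm v)$, so we may assume that $\eps$ is below any fixed absolute constant. We may also assume $\eps>0$, since a $0$-isometry is an $\eps$-isometry for every $\eps>0$.

Let $\cR$ be the correspondence \eqref{eq:correspondence}, and put
\[
  \cG=\{(\sigma x,\sigma x'):\sigma\geq0,\ (x,x')\in\cR\}.
\]
This is a norm-preserving correspondence between $X$ and $Y$ that contains the graph of $\hD$. Apply Theorem~\ref{thm:radial} with $3\eps$ in place of $\eps$. By homogeneity,
\begin{equation}\label{eq:cone}
  \bigl|\norm{w_1'-w_2'}-\norm{w_1-w_2}\bigr|
  \leq\delta\max\{\norm{w_1},\norm{w_2}\}
  \qquad\bigl((w_i,w_i')\in\cG\bigr),
\end{equation}
where $\delta$ is an absolute multiple of $(\eps\log(2/\eps))^{1/6}$. We may assume $\delta\leq1/2$.

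By scaling, let $\max\{\norm u,\norm v\}=1$. Put $u'=\hD(u)$, $v'=\hD(v)$, $z=(u+v)/2$, $z'=(u'+v')/2$, and
\[
  H=(u+3B_X)\cap(v+3B_X),\qquad H'=(u'+3B_Y)\cap(v'+3B_Y).
\]
These sets are as in Lemma~\ref{lem:centers}, and $B_X\subset H\subset4B_X$, $B_Y\subset H'\subset4B_Y$.

Suppose $(w,w')\in\cG$ and $w\in H$. By \eqref{eq:cone}, $w'$ is within $3+4\delta$ of both $u'$ and $v'$. Since $z'$ is within $1$ of both, the point $(1-2\delta)w'+2\delta z'$ belongs to $H'$. Its distance from $w'$ is at most $10\delta$. The same argument works with the spaces exchanged.

Let $\cC$ be the set of $(x,x')\in H\times H'$ such that $\norm{x-w}+\norm{x'-w'}\leq10\delta$ for some $(w,w')\in\cG$ with $\norm w\leq4$. We have just shown that $\cC$ is a correspondence. Its distortion is at most $24\delta$, and it contains $(z,\hD(z))$. Lemma~\ref{lem:centers} with $j=\lceil\log_2(1/\delta)\rceil$ gives
\[
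  \bigl\|\hD(u+v)-u'-v'\bigr\|=2\bigl\|\hD(z)-z'\bigr\|
  \lesssim\delta\log(2/\delta)
  \lesssim\eps^{1/6}\bigl(\log(2/\eps)\bigr)^{7/6}\lesssim\eps^{1/7}.\qedhere
\]
\end{proof}

\section{Linear approximation in finite dimensions}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(i)]
By John's theorem \cite{John}, applied to the ellipsoid of least volume containing $B_X$, there is an inner product on $X$ with the following properties. Its norm satisfies $\norm x_2\leq\norm x$. There are $m\leq n(n+1)/2$ vectors $u_i$ with $\norm{u_i}=\norm{u_i}_2=1$, and weights $\mu_i>0$, such that
\[
  x=\sum_{i=1}^m a_i(x)u_i,\qquad a_i(x)=\mu_i\langle x,u_i\rangle
  \qquad(x\in X).
\]
Taking traces gives $\sum\mu_i=n$, and the Cauchy--Schwarz inequality then gives $\sum\abs{a_i(x)}\leq\sqrt n\norm x$. Define $Tx=\sum a_i(x)\Delta(u_i)$.

Let $\gamma$ denote the factor $C\eps^{1/7}$ in \eqref{eq:main}. Add the vectors $a_i(x)u_i$ in pairs, then the resulting sums in pairs, and so on. Each of the $\lceil\log_2m\rceil$ rounds causes a total additivity error of at most $\gamma\sum\abs{a_i(x)}$. Taking $v=-u$ in \eqref{eq:main} also shows that $\|\hD(au_i)-a\Delta(u_i)\|\leq2\gamma\abs a$ for all real $a$. Hence
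\[
  \norm{Tx-\Delta(x)}\leq\eta_0:=\gamma\bigl(\lceil\log_2m\rceil+2\bigr)\sqrt n
  \qquad(x\in S_X).
\]
Choose the constant in $\eta$ so that $\eta\geq\eta_0+\eps^{1/7}$, and suppose $\eta<1$. Then $1-\eta\leq\norm{Tx}\leq1+\eta$ on $S_X$. Every point of $S_Y$ is within $\eta_0+\eps\leq\eta$ of the closed subspace $T(X)$, so $T(X)=Y$ by Riesz's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(ii)]
By \cite{FLM}, there is an absolute $c_0>0$ such that $Z=\ell_1^n$ has a subspace $E$ of dimension $k\geq c_0n$ with $\dBM(E,\ell_2^k)\leq2$. Let $Q:Z\to Z/E$ be the quotient map, and put $\tau=\eps/4$. Let $X$ be $Z$ with the norm
\[
  \norm z_X=\norm z_1+\tau^{-1}\norm{Qz},
\]
and let $Y=E\oplus_1(Z/E)$.

Choose a positively homogeneous right inverse $J$ of $Q$ with $\norm{J(w)}_1=\norm w$. Then
\[
  F(z)=\bigl(z-J(Qz),\tau^{-1}Qz\bigr)
\]
is a positively homogeneous bijection from $X$ onto $Y$. On $B_X$ we have $\norm{J(Qz)}_1\leq\tau$. Thus, on $B_X$, the map $F$ changes norms by at most $\tau$ and distances by at most $2\tau$. It follows that $\Delta(z)=F(z)/\norm{F(z)}$ is a bijection $S_X\to S_Y$ that changes distances by at most $4\tau=\eps$.

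Clearly $\dBM(X,\ell_1^n)\leq1+\tau^{-1}\leq5/\eps$. Since $E$ is $1$-complemented in $Y$, the identity of $\ell_2^k$ factors as $VU$, with $U:\ell_2^k\to\ell_1^n$ and $\norm U\norm V\leq2\dBM(Y,\ell_1^n)$. Let $b_1,\ldots,b_n$ be the rows of $U$, and let $G$ be a standard Gaussian vector in $\R^k$. Then
\[
  k=\operatorname{tr}(VU)\leq\norm V\sum_{i=1}^n\norm{b_i}_2
  =\sqrt{\pi/2}\,\norm V\,\mathbb E\norm{UG}_1
  \leq\sqrt{\pi k/2}\,\norm U\norm V.
\]
Hence $\dBM(Y,\ell_1^n)\gtrsim\sqrt n$, and
\[
  \dBM(X,Y)\geq\frac{\dBM(Y,\ell_1^n)}{\dBM(X,\ell_1^n)}\gtrsim\sqrt n\,\eps.\qedhere
\]
\end{proof}

\section{Further questions}\label{sec:questions}

The best exponent in Theorem~\ref{thm:main} is unknown, and we have no example that rules out a bound linear in $\eps$. Our proof loses in two places. The error in Lemma~\ref{lem:propagation} accumulates along the chords, and the radius in Section~\ref{sec:radial} is chosen small enough to serve long and short chords at once. A linear bound would bring the two parts of Theorem~\ref{thm:finite} within a logarithmic factor of each other.

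The examples in Theorem~\ref{thm:finite}(ii) have small additive distortion. They leave open whether a $(1+\eps)$-bi-Lipschitz bijection of spheres forces the Banach--Mazur distance to be close to $1$, uniformly in the dimension.

Cabello S\'anchez raised the extension problem for boundaries of arbitrary convex bodies \cite{CabelloSanchez}. Alternating chords make sense for any bounded convex body. Our barrier, however, relies on the two centers and on the bound $p_k\geq s_k$ in both spaces, and we do not know a replacement that works in infinite dimensions.

\section*{Research methods}

The arguments and the text were produced by an AI system. They have not been formalized in a proof assistant.

\begin{thebibliography}{99}

\bibitem{Banakh}
T.~Banakh.
\newblock Every 2-dimensional Banach space has the Mazur--Ulam property.
\newblock {\em Linear Algebra and its Applications}, 632:268--280, 2022.

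\bibitem{CabelloSanchez}
J.~Cabello~S\'anchez.
\newblock A reflection on Tingley's problem and some applications.
\newblock {\em Journal of Mathematical Analysis and Applications}, 476(2):319--336, 2019.

\bibitem{CIL}
M.~G. Crandall, H.~Ishii, and P.-L. Lions.
\newblock User's guide to viscosity solutions of second order partial differential equations.
\newblock {\em Bulletin of the American Mathematical Society}, 27:1--67, 1992.

\bibitem{FLM}
T.~Figiel, J.~Lindenstrauss, and V.~D. Milman.
\newblock The dimension of almost spherical sections of convex bodies.
\newblock {\em Acta Mathematica}, 139:53--94, 1977.

\bibitem{Gevirtz}
J.~Gevirtz.
\newblock Stability of isometries on Banach spaces.
\newblock {\em Proceedings of the American Mathematical Society}, 89:633--636, 1983.

\bibitem{HyersUlam}
D.~H. Hyers and S.~M. Ulam.
\newblock On approximate isometries.
\newblock {\em Bulletin of the American Mathematical Society}, 51:288--292, 1945.

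\bibitem{John}
F.~John.
\newblock Extremum problems with inequalities as subsidiary conditions.
\newblock In {\em Studies and Essays Presented to R.~Courant on his 60th Birthday}, pages 187--204. Interscience, New York, 1948.

\bibitem{KadetsMartin}
V.~Kadets and M.~Mart\'in.
\newblock Extension of isometries between unit spheres of finite-dimensional polyhedral Banach spaces.
\newblock {\em Journal of Mathematical Analysis and Applications}, 396(2):441--447, 2012.

\bibitem{Kalton}
N.~J. Kalton.
\newblock The three space problem for locally bounded $F$-spaces.
\newblock {\em Compositio Mathematica}, 37:243--276, 1978.

\bibitem{KaltonOstrovskii}
N.~J. Kalton and M.~I. Ostrovskii.
\newblock Distances between Banach spaces.
\newblock {\em Forum Mathematicum}, 11:17--48, 1999. arXiv:math/9709211.

\bibitem{NakamuraTanaka}
J.~Nakamura and R.~Tanaka.
\newblock Rigidity of unit spheres in finite-dimensional real normed spaces.
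\newblock arXiv:2609.31096, 2026.

\bibitem{Nica}
B.~Nica.
\newblock The Mazur--Ulam theorem.
\newblock {\em Expositiones Mathematicae}, 30:397--398, 2012.

\bibitem{OpenAI}
OpenAI.
\newblock A positive solution to Tingley's problem.
\newblock Preprint dated September 23, 2026. \url{https://github.com/openai/math}.

\bibitem{Ostrovskii}
M.~I. Ostrovskii.
\newblock Topologies on the set of all subspaces of a Banach space and related questions of Banach space geometry.
\newblock {\em Quaestiones Mathematicae}, 17:259--319, 1994.

\bibitem{Tingley}
D.~Tingley.
\newblock Isometries of the unit sphere.
\newblock {\em Geometriae Dedicata}, 22:371--378, 1987.

\bibitem{Vaisala}
J.~V\"ais\"al\"a.
\newblock A proof of the Mazur--Ulam theorem.
\newblock {\em American Mathematical Monthly}, 110:633--635, 2003.

\bibitem{Vestfrid}
I.~A. Vestfrid.
\newblock Near-isometries of the unit sphere.
\newblock {\em Ukrains'kyi Matematychnyi Zhurnal}, 72(4), 2020. doi:10.37863/umzh.v72i4.6049.

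\bibitem{Vogt}
A.~Vogt.
\newblock Maps which preserve equality of distance.
\newblock {\em Studia Mathematica}, 45:43--48, 1973.

\end{thebibliography}
\end{document}
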